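\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[Growth of the Hereditary Discrepancy of HAPs]{The Order of Growth of the Hereditary Discrepancy of Homogeneous Arithmetic Progressions}
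\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the hereditary discrepancy of homogeneous arithmetic progressions in $\{1,\ldots,n\}$ up to a factor $o(\sqrt{\log n})$ and, assuming the Riemann Hypothesis, up to a constant factor. The answer is expressed through the minimum of an Euler product. Unconditionally, its logarithm equals
\[
\frac{\log 2}{2}\cdot\frac{\log n}{\log\log n+\log\log\log n-\log(2e\log 2)+o(1)}.
\]
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Erd\H{o}s \cite{Erdos} from the 1930s was settled by Tao in 2015.

\begin{theorem}[\cite{Tao}]
For every $f:\mathbb{N}\to\{-1,+1\}$, the sums $f(a)+f(2a)+\dots+f(ka)$ are unbounded as $a$ and $k$ range over the positive integers.
\end{theorem}

The sets $\{a,2a,\ldots,ka\}$ are the \emph{homogeneous arithmetic progressions}. In the hereditary version of the problem, an adversary first chooses which integers are to be colored. The resulting quantity is
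\[
H(n)=\max_{W\subseteq\{1,\ldots,n\}}\ \min_{f:W\to\{-1,+1\}}\ \max_{a,t}\ \Bigl|\sum_{b\in W,\ b\le t,\ a\mid b}f(b)\Bigr|.
\]

Alon and Kalai observed that $H(n)\le n^{O(1/\log\log n)}$ (see \cite{NT}). Nikolov and Talwar \cite{NT} proved a lower bound of the same shape, by encoding subcubes of the boolean cube as divisibility conditions on square-free integers. Matou\v{s}ek, Nikolov, and Talwar \cite{MNT} then used the factorization norm $\gamma_2$ to show that the subcubes of $\{0,1\}^d$ have hereditary discrepancy $(2/\sqrt3)^{d+o(d)}$. In the other direction, Banaszczyk's theorem on signed series \cite{Ban} gives $H(n)=O(\sqrt{d^*(n)\log n})$, where $d^*(n)$ is the largest number of divisors of an integer up to $n$. The best bounds we know of in the literature are therefore
\[
2^{(0.2075\ldots+o(1))\log n/\log\log n}\le H(n)\le 2^{(1/2+o(1))\log n/\log\log n}.
\]

We reduce the ratio of the upper to the lower bound to $o(\sqrt{\log n})$, and to a constant under the Riemann Hypothesis. For $0<x<1$, let $A_\kappa(x)$ be the matrix $(x^j\one_{i\le j})_{0\le i,j\le\kappa}$. Put $g_\kappa(x)=\gamma_2(A_\kappa(x))$ and $g(x)=\sup_\kappa g_\kappa(x)$, and define
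\[
F(n)=\min_{\sigma>0}\ n^\sigma\prod_{p\text{ prime}}g(p^{-\sigma}),\qquad
F_1(n)=\min_{\sigma>0}\ n^\sigma\prod_{p\text{ prime}}g_1(p^{-\sigma}).
\]
We will see that $g(x)=g_1(x)=1$ for $x^2\le1/2$, so both products are finite, and that $g_1(x)=2x^2/\sqrt{4x^2-1}$ for $x^2\ge1/2$.

\begin{theorem}\label{thm:main}
For all large $n$,
\[
F(n)\ll H(n)\ll F(n)\sqrt{\frac{\log n\,\log\log\log n}{(\log\log n)^3}}.
\]
If the Riemann Hypothesis holds, then
\[
H(n)\asymp F(n)\sqrt{\frac{\log n\,\log\log\log n}{(\log\log n)^3}}.
\]
If $W$ is required to consist of square-free integers, both statements hold with $F_1$ in place of $F$.
\end{theorem}

The theorem of Nikolov and Talwar uses only untruncated progressions. In that setting we prove the following unconditional bound, which by Theorem~\ref{thm:main} is optimal up to a factor $o(\sqrt{\log n})$.

\begin{theorem}\label{thm:full}
For every large $n$ there is a set $W_n\subseteq\{1,\ldots,n\}$ of square-free integers such that every $f:W_n\to\{-1,+1\}$ satisfies
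\[
\max_a\Bigl|\sum_{b\in W_n,\ a\mid b}f(b)\Bigr|\gg\frac{F_1(n)}{\log\log n\,\sqrt{\log\log\log n}}.
\]
\end{theorem}

\begin{corollary}\label{cor:asymp}
Unconditionally, each of $\log H(n)$, $\log F(n)$ and $\log F_1(n)$ equals
\[
\frac{\log 2}{2}\cdot\frac{\log n}{\log\log n+\log\log\log n-\log(2e\log 2)+o(1)}.
\]
\end{corollary}

For comparison, $\log d^*(n)=(\log 2)\log n/(\log\log n-1+o(1))$ \cite{Ram}. So $\sqrt{d^*(n)}$ has the correct leading constant in the exponent, but it exceeds $H(n)$ by a factor $\exp((\log n)^{1-o(1)})$.

Our starting point is the use of $\gamma_2$ and tensor products in \cite{MNT}. We combine it with Rankin's trick and a saddle point argument, as in the theory of smooth numbers \cite{HT}. The general inequalities between $\gamma_2$ and hereditary discrepancy lose powers of $\log n$, so both directions need more. For the lower bound we estimate the Gaussian measure of the set of fractional colorings of small discrepancy. This route, including an entropy argument, sampling, and the removal of low frequencies, also appears in the recent solution of Tusn\'ady's problem; see Wengiel \cite{Wen}, the work of Wei and of Lei cited there, and the related paper \cite{BNU}. Our estimate is proved with Eldan's stochastic localization \cite{Eldan}. For the upper bound we run the three coupled walks of Aden-Ali \cite{AA}, in the Metropolis form of Altschuler and Tikhomirov \cite{AT}, with a stationary measure adapted to our factorization.

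\section{Preliminaries}

Throughout, $n$ is large, and
\[
L=\log n,\qquad \ell=\log L,\qquad J=\frac{L\log\ell}{\ell^3},\qquad s=\sqrt{L/\ell}\,\log\ell .
\]
Note that $s=o(J)$ and $\sqrt J/s=1/(\ell\sqrt{\log\ell})$. The letters $c,C$ denote positive absolute constants which may change from line to line, and $\ii=\sqrt{-1}$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{\tr}$ for the operator, Frobenius and trace norms.

For a matrix $A$ with $N$ columns, $\disc(A)=\min_{x\in\{-1,1\}^N}\|Ax\|_\infty$, and $\herdisc(A)$ is the largest discrepancy of a submatrix formed by some of the columns. Repeating columns does not change $\herdisc$, since equal columns can be cancelled in pairs.

\begin{theorem}[\cite{LSV}]\label{thm:LSV}
For every $x\in[0,1]^N$ there is $x'\in\{0,1\}^N$ with $\|A(x-x')\|_\infty\le\herdisc(A)$. Consequently $\{x\in[-1,1]^N:\|Ax\|_\infty\le\herdisc(A)\}$ has volume at least $2^{-N}$.
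\end{theorem}

A \emph{factorization} of $A\ne0$ with constant $\gamma>0$ is a representation $A_{ij}=\gamma\ip{\br_i}{\bc_j}$ by real vectors of norm at most $1$. The least possible constant is $\gamma_2(A)$. It is known \cite{LSS,MNT} that
\begin{equation}\label{eq:dual}
\gamma_2(A)=\max_{P,Q}\|\diag(P)^{1/2}A\diag(Q)^{1/2}\|_{\tr},
\end{equation}
where $P,Q$ range over probability vectors. We say that $P,Q$ \emph{balance} a factorization if $\sum_iP(i)\br_i\br_i^T=\sum_jQ(j)\bc_j\bc_j^T$ and this matrix has trace $1$. All vectors of positive weight are then unit vectors.

\begin{lemma}\label{lm:balance}
Every factorization with constant $\gamma_2(A)$ is balanced by some $P,Q$. Conversely, if $P,Q$ balance a factorization with constant $\gamma$, then $\gamma_2(A\diag(d))\ge\gamma\sum_jQ(j)d_j$ for every real vector $d$. In particular $\gamma=\gamma_2(A)$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ have columns $\sqrt{P(i)}\,\br_i$ and $\sqrt{Q(j)}\,\bc_j$, so $\|X\|_F,\|Y\|_F\le1$. If $\gamma=\gamma_2(A)$ and $P,Q$ attain \eqref{eq:dual}, then $\tr(X^TYO)=1$ for some contraction $O$. Equality in Cauchy--Schwarz gives $X=YO$ and $\|X\|_F=\|Y\|_F=1$. So $XX^T\preceq YY^T$, and equality holds because the traces agree.

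Conversely, $XX^T=YY^T$ implies $Y=XO$ for a contraction $O$. By \eqref{eq:dual}, $\gamma_2(A\diag(d))\ge\gamma\tr(O^TX^TY\diag(d))=\gamma\sum_jQ(j)d_j$.
\end{proof}

The upper bound relies on the following coupling; see also \cite[Section 2]{AT}.

\begin{theorem}[\cite{AA}]\label{thm:coupling}
Consider three distributions on $\{-1,0,1\}$, each giving mass at most $1/3$ to $1$, at most $1/3$ to $-1$, and at least $1/3$ to $\{-1,1\}$. They have a coupling in which the sum of the three variables is always $\pm1$.
\end{theorem}

We use the Berry--Esseen theorem and two further inequalities from \cite{Petrov}. Esseen's inequality says that a real random variable $X$ lies in any given unit interval with probability $O(\int_{-1}^1|\E e^{\ii\xi X}|\,d\xi)$. Rosenthal's inequality says that independent copies $X_1,\ldots,X_N$ of $X$ satisfy
\[
\E\Bigl|\sum_t(X_t-\E X)\Bigr|^3\ll(N\E|X|^2)^{3/2}+N\E|X|^3.
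\]
If $X'$ is an independent copy of $X$, then $|\E e^{\ii X}|^2=\E\cos(X-X')$, and so
\begin{equation}\label{eq:char}
|\E e^{\ii X}|\le\exp\bigl(-\tfrac12\E(1-\cos(X-X'))\bigr).
\end{equation}
Finally, the Gaussian correlation inequality \cite{Royen} states that any two closed symmetric convex sets are nonnegatively correlated under a centered Gaussian measure.

\section{Proof of the Main Theorem}\label{sec:main}

We first construct a factorization of the divisibility relation. We then state two lemmas and deduce our results from them. The square-free case is treated at the same time: in that case read $F_1,g_1$ for $F,g$, allow only the exponents $0$ and $1$, and take $\kappa=1$ for the small primes below.

\step{One prime.}
Suppose $x^{2\kappa+2}\le1-x^2$. A factorization of $A_\kappa(x)$ with constant $\gamma$, necessarily at least $1$, extends to all exponents. For $j>\kappa$ append a new unit vector $\br_j$, orthogonal to all previous vectors, and put
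\begin{equation}\label{eq:extend}
\bc_j=x\bc_{j-1}+x^j\br_j/\gamma .
\end{equation}
Then $|\bc_j|^2\le x^2+x^{2j}\le1$, and the inner products are correct. Hence $g(x)=g_\kappa(x)$. In particular $g(x)=1$ for $x^2\le1/2$, and $g(x)=g_1(x)$ for $x^2\le0.61$.

For $x^2>1/2$ put $\rho=1-1/(2x^2)$. Take unit vectors $\br_0,\br_1$ with $\ip{\br_0}{\br_1}=\rho$, and let
\begin{equation}\label{eq:local}
\bc_0=\frac{\br_0-\rho\br_1}{\sqrt{1-\rho^2}},\quad
\bc_1=\frac{\br_0+\br_1}{\sqrt{2+2\rho}},\quad
P(1)=\frac{\rho}{1+\rho},\quad Q(1)=\frac{2\rho}{1+\rho}.
\end{equation}
Direct substitution shows that this is a balanced factorization of $A_1(x)$ with constant $(1-\rho^2)^{-1/2}$. By Lemma~\ref{lm:balance},
\begin{equation}\label{eq:g1}
g_1(x)=(1-\rho^2)^{-1/2}=2x^2/\sqrt{4x^2-1}.
\end{equation}

\step{All primes.}
The function $\Phi(\sigma)=n^\sigma\prod_pg(p^{-\sigma})$ is continuous and tends to infinity at both ends of $(0,\infty)$. Fix a minimizer $\sigma$. For any fixed $\sigma_0>0$ we have $n^\sigma\le\Phi(\sigma_0)\ll_{\sigma_0}n^{\sigma_0}$, so $\sigma\to0$ as $n\to\infty$. Put $y=2^{1/(2\sigma)}$ and $\kappa=\lceil\log^2y\rceil$. We distinguish three kinds of primes, always with $x=p^{-\sigma}$.
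\begin{itemize}
\item For \emph{large} primes $p\ge y$ we have $x^2\le1/2$, and we use the trivial factorization of $A_0(x)$.
\item For \emph{medium} primes $y^{3/4}<p<y$ we have $1/2<x^2<2^{-3/4}<0.595$. We use \eqref{eq:local}, with $\rho=\rho_p=1-(p/y)^{2\sigma}<0.16$.
\item For \emph{small} primes $p\le y^{3/4}$ we have $x^{2\kappa+2}<1-x^2$. We use a balanced factorization of $A_\kappa(x)$, to be specified shortly.
\end{itemize}
Call the balancing weights $P_p,Q_p$. Extend each factorization by \eqref{eq:extend} to exponents up to $\log_2n$, and take the tensor product over $p\le n$. For integers $a,b$ with prime factors and exponents in these ranges, we obtain vectors $\br_a,\bc_b$ of norm at most $1$ with
\begin{equation}\label{eq:fact}
\one_{a\mid b}=F(n)\,(b/n)^\sigma\ip{\br_a}{\bc_b}.
\end{equation}
Let $P$ and $Q$ be the distributions on integers under which the exponents of the primes are independent, with laws $P_p$ and $Q_p$ respectively.

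We claim that the factorizations at the small primes can be chosen so that
\begin{equation}\label{eq:mean}
|\E_Q\log b-L|\le\kappa\log y.
\end{equation}
For $\sigma'$ near $\sigma$, make any such construction, keeping the same small primes and the same $\kappa$, and let $\mu(\sigma')$ be the resulting mean of $\log b$. Lemma~\ref{lm:balance} with $d_j=p^{(\sigma'-\sigma)j}$ and Jensen's inequality give
\[
\Phi(\sigma)\ge\Phi(\sigma')\exp\bigl((\sigma'-\sigma)(\mu(\sigma')-L)\bigr).
\]
Hence $(\sigma'-\sigma)(\mu(\sigma')-L)\le0$. Let $\sigma'\to\sigma$ from either side along convergent subsequences. This gives two choices at $\sigma$ which differ only at small primes, one with mean at most $L$ and one with mean at least $L$. Passing from one to the other a prime at a time proves \eqref{eq:mean}.

We have $\rho_p=1-2^{-\log(y/p)/\log y}$. The prime number theorem and partial summation give, for fixed $j\ge1$,
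\[
\sum_{p\text{ medium}}\rho_p^j=\frac{j!\,(\log2)^j\,y}{\log^{j+1}y}\Bigl(1+O\Bigl(\frac1{\log y}\Bigr)\Bigr).
\]
The small primes contribute $O(y^{4/5})$ to $\E_Q\log b$, so \eqref{eq:local} and \eqref{eq:mean} yield in the same way
\begin{equation}\label{eq:y}
L=\frac{(2\log2)\,y}{\log y}\Bigl(1+O\Bigl(\frac1{\log y}\Bigr)\Bigr).
\end{equation}
Let $\cP$ be the set of primes in $(y/4,y/2]$. We will repeatedly use
\begin{equation}\label{eq:sizes}
y\asymp L\ell,\quad\sigma\asymp\frac1\ell,\quad\sum_{p\text{ medium}}\rho_p^j\asymp_j\frac L{\ell^j},\quad|\cP|\asymp L,\quad\rho_p\asymp\frac1\ell\ \ (p\in\cP).
\end{equation}

\step{The two main lemmas.}
The strength of our lower bound depends on
\[
\Delta(\tau)=\sum_{p\in\cP}\bigl(1-\cos(\tau\log p)\bigr).
\]

\begin{lemma}\label{lm:lower}
Let $T\ge1$ be an integer with $\log(2T)\le s$. Suppose that $\Delta(\tau)\ge L^{3/4}$ for $1/\ell\le|\tau|\le LT$. Then
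\[
H(n)\gg F(n)\sqrt J\,\frac{\log(2T)}s .
\]
For $T=1$ the same bound holds for the hereditary discrepancy of the untruncated progressions $\{b\le n:a\mid b\}$.
\end{lemma}

\begin{lemma}\label{lm:upper}
$H(n)\ll F(n)\sqrt J$.
\end{lemma}

These are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:full}]
It remains to check the hypothesis of Lemma~\ref{lm:lower}. First let $1/\ell\le|\tau|\le\sqrt L$. The real $t\in(y/4,y/2]$ for which $\tau\log t$ is within $\ell^{-3}$ of $2\pi\Z$ form $O(1+|\tau|)$ intervals of length $O(y\ell^{-3}/|\tau|)$. These contain $O(y/\ell^2)=o(|\cP|)$ integers, so $\Delta(\tau)\gg L\ell^{-6}$.

Now let $|\tau|\ge\sqrt L$. Fix a nonzero smooth $\phi\ge0$ supported in $(1/4,1/2)$, with Mellin transform $\tilde\phi$. The explicit formula \cite[Chapter 5]{IK} gives
\[
\sum_p\phi(p/y)p^{\ii\tau}\log p=\tilde\phi(1+\ii\tau)y^{1+\ii\tau}-\sum_z\tilde\phi(z+\ii\tau)y^{z+\ii\tau}+O(\sqrt y+\log|\tau|),
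\]
where $z$ runs over the nontrivial zeros of $\zeta$. The function $\tilde\phi$ decays rapidly in vertical strips, and a unit interval at height $t$ contains the ordinates of $O(\log(|t|+2))$ zeros. So the right hand side is
\begin{equation}\label{eq:zeros}
O\bigl(y/|\tau|+y^{\alpha}\log|\tau|\bigr),
\end{equation}
where $\alpha\ge1/2$ is the largest real part of a zero with $|\operatorname{Im}z|\le2|\tau|$. Since $\sum_p\phi(p/y)\log p\asymp y$, we have $\Delta(\tau)\gg L$ whenever \eqref{eq:zeros} is $o(y)$.

Under the Riemann Hypothesis take $T=\lfloor e^s/2\rfloor$. Then $\alpha=1/2$, and $\log|\tau|\le s+\ell=o(\sqrt y)$ for $|\tau|\le LT$. Lemma~\ref{lm:lower} gives $H(n)\gg F(n)\sqrt J$.

Unconditionally, the Vinogradov--Korobov zero-free region \cite[Chapter 8]{IK} gives $1-\alpha\gg(\log|\tau|)^{-0.7}$. So \eqref{eq:zeros} is $o(y)$ for $\log|\tau|\le2\ell^{4/3}$, and every $T\le\exp(\ell^{4/3})$ is admissible. The largest such $T$ gives $H(n)\gg F(n)\ell^{1/3}/\sqrt{\log\ell}\gg F(n)$. Together with Lemma~\ref{lm:upper}, this proves Theorem~\ref{thm:main}. Taking $T=1$ in the square-free case proves Theorem~\ref{thm:full}.
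\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
A small prime has $g(p^{-\sigma})\le\sqrt{\kappa+1}$. Thus \eqref{eq:g1} and \eqref{eq:y} give
\[
\log F(n)=\sigma L+\frac12\sum_{p\text{ medium}}\rho_p^2+O\Bigl(\frac L{\ell^3}\Bigr)
=\frac{L\log2}{2}\Bigl(\frac1{\log y}+\frac1{\log^2y}+O(\ell^{-3})\Bigr).
\]
The last bracket is $1/(\log y-1+o(1))$, and $\log y=\ell+\log\ell-\log(2\log2)+o(1)$ by \eqref{eq:y}. The same computation applies to $F_1$. Finally, $\log H(n)=\log F(n)+O(\ell)$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Lower Bounding the Discrepancy}\label{sec:lower}

We begin with a geometric statement: a convex set of large Gaussian measure cannot lie in many narrow slabs whose normals are nearly uncorrelated. We then sample integers for which the homogeneous progressions supply such slabs.

\begin{lemma}\label{lm:slabs}
For each $\eta\in(0,1)$ there are $\eta',R_0>0$ with the following property. Let $K\subseteq\R^N$ be closed, convex and symmetric, with standard Gaussian measure at least $\eta^N$. Let $\cV\subseteq\R^N$ be a subspace. Let $\beta$ be a finitely supported random vector such that $|\ip\beta x|\le h$ for all $x\in K\cap\cV$. Assume that
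\begin{enumerate}
\item[(i)] $\E\ip\beta x^2\ge\eta|x|^2/N$ for all $x$ in a subspace of $\cV$ of dimension at least $\eta N$;
\item[(ii)] $\E|\ip\beta{\beta'}|^3\le e^{-R}/N$, where $\beta'$ is an independent copy of $\beta$ and $R\ge R_0$.
\end{enumerate}
Then $h\ge\eta'\sqrt R$.
\end{lemma}

\begin{proof}
The Gaussian measure of a section of $K$ parallel to $\cV$ is an even log-concave function of the displacement. So $K\cap\cV$ has measure at least $\eta^N$ in $\cV$. Let $X$ be a standard Gaussian vector in $\cV$ conditioned to lie in $K$, and let $B_t$ be an independent Brownian motion in $\cV$.

We use the standard facts about stochastic localization \cite{Eldan,EM}. The martingale $X_t=\E[X\mid tX+B_t]$ starts at $0$ and converges to $X$. It satisfies $dX_t=\Gamma_t\,dW_t$, where $W$ is a Brownian motion and $\Gamma_t$ is the conditional covariance of $X$. The Brascamp--Lieb inequality \cite{BL} gives $\|\Gamma_t\|\le1/(1+t)$. Hence $\mathcal A=\int_0^\infty\Gamma_t^2\,dt$ satisfies $\|\mathcal A\|_F\le\sqrt N$ and $\E\mathcal A=\Gamma_0$. By convexity, $X_t\in K\cap\cV$.

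The density of $X$ is at most $\eta^{-N}(2\pi)^{-\dim\cV/2}$, and Gaussians maximize entropy for a given covariance. It follows that $\det(\Gamma_0|_\cV)\ge(\eta^2/e)^N$. As $\|\Gamma_0\|\le1$, at most $\eta N/2$ eigenvalues of $\Gamma_0|_\cV$ are below $(\eta^2/e)^{2/\eta}$. The span of the other eigenvectors meets the subspace in (i) in dimension at least $\eta N/2$. Therefore
\begin{equation}\label{eq:variance}
\E\,\beta^T\Gamma_0\beta\ge2v
\end{equation}
for some $v>0$ depending only on $\eta$.

For a standard normal variable $G$, define
\[
\psi(z,q)=\Pr\bigl(z+\sqrt{(v-q)_+}\,G>h+1\bigr),\qquad\psi_0=\psi(0,0).
\]
On $\{z<h+1\}$ this function is smooth and satisfies $\psi_q+\frac12\psi_{zz}=0$. For $z\le h$ we have $0\le\psi_z\le1$, and $\psi(z,q)=0$ if $q\ge v$. For each value of $\beta$, apply It\^o's formula to $\psi$ evaluated at $\ip\beta{X_t}$ and its quadratic variation. This gives
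\[
U_\beta:=\psi(\ip\beta X,\beta^T\mathcal A\beta)=\psi_0+\int_0^\infty\psi_z\,\ip{\Gamma_t\beta}{dW_t}.
\]
We always have $U_\beta(\beta^T\mathcal A\beta-v)\le0$. Put $\Xi=\E_\beta(U_\beta-\psi_0)\beta\beta^T$, where $\E_\beta$ averages over $\beta$ only. Taking expectations and using $\E U_\beta=\psi_0$ and \eqref{eq:variance}, we get
\[
0\ge\psi_0v+\E\tr(\mathcal A\,\Xi),\qquad\text{so}\qquad(\psi_0v)^2\le N\,\E\|\Xi\|_F^2.
\]
By the It\^o isometry,
\begin{align*}
\E\|\Xi\|_F^2&=\E\int_0^\infty\bigl|\E_\beta\,\psi_z\,\beta\otimes\beta\otimes\Gamma_t\beta\bigr|^2dt\\
&\le\E\int_0^\infty\frac{|\E_\beta\,\psi_z\,\beta^{\otimes3}|^2}{(1+t)^2}\,dt\le\E|\ip\beta{\beta'}|^3 .
\end{align*}
Thus $v\Pr(\sqrt v\,G>h+1)\le e^{-R/2}$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lower}]
Put $\Lambda=\log(2T)$ and $\bar k=\max(1,|k|)$. Since the local factorizations are balanced,
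\[
\Sigma:=\E_P\,\br_a\br_a^T=\E_Q\,\bc_b\bc_b^T=\bigotimes_p\Sigma_p
\]
has trace $1$. We work in the range of $\Sigma$, which contains all $\br_a$ and $\bc_b$ of positive probability. The large primes then play no role. Let $\be$ run over a product orthonormal eigenbasis of $\Sigma$, with eigenvalues $\lambda_\be$.

For a medium prime, let $\be_+,\be_-$ be the eigenvectors of $\Sigma_p$, with eigenvalues $1-\lambda_p>\lambda_p$. Taking the determinant gives
\begin{equation}\label{eq:det}
\lambda_p(1-\lambda_p)=P_p(0)P_p(1)(1-\rho_p^2)=\frac{\rho_p(1-\rho_p)}{1+\rho_p}.
\end{equation}
So $\lambda_p\le P_p(1)$. Also $P_p(0)\ip{\br_0}{\be_-}^2\le\lambda_p$, and hence, with suitable signs,
\begin{equation}\label{eq:eig}
\br_0=\be_++O(\sqrt{\rho_p}),\quad\br_1=\be_-+O(\sqrt{\rho_p}),\quad\bc_1=\frac{\be_++\be_-}{\sqrt2}+O(\sqrt{\rho_p}).
\end{equation}

\step{Step 1: an entropy gap.}
Let $S=-\sum\lambda_\be\log\lambda_\be$. Then $S\gg L/\ell$. Consider $-\log P(a)$ for $a\sim P$, and $-\log\lambda_\be$ for $\be$ drawn with probability $\lambda_\be$. Each is a sum of independent nonnegative terms, one per prime. The second moment of a term is $O(\rho_p\log^2\ell+1/\ell)$ for a medium prime and $O(\kappa)$ for a small one. In both cases the second moments add up to $O(s^2)$.

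The Gram matrix of the vectors $\sqrt{P_p(i)}\,\br_i$ has diagonal $P_p$ and the same nonzero spectrum as $\Sigma_p$. So the entropy of $P_p$ is at least that of this spectrum. For $p\in\cP$, \eqref{eq:det} gives $P_p(1)-\lambda_p\gg\rho_p^3$, and the binary entropy has slope at least $\log(1/\rho_p)$ on $[\lambda_p,P_p(1)]$. By \eqref{eq:sizes}, the entropy of $P$ is therefore at least $S+2c_0J$ for an absolute $c_0>0$.

Call $a$ \emph{heavy} if $P(a)>e^{-S-c_0J}$. For $X,t\ge0$ we have $\E e^{-tX}\le\exp(-t\E X+t^2\E X^2/2)$. The resulting Chernoff bound gives
\begin{equation}\label{eq:heavy}
P(a\text{ is heavy})\le\exp(-cJ^2/s^2)\le e^{-\sqrt L}.
\end{equation}

\step{Step 2: localizing $b$.}
Under $Q$, $\log b$ is a sum of independent terms. Its mean is $L+O(\ell^3)$, its variance is of order $L\ell$, and the third absolute central moments of the terms add up to $O(L\ell^2)$. By the Berry--Esseen theorem, if $C$ is large then $\log b\in[L-C\ell,L-1]$ with probability $\gg\ell/\sqrt{L\ell}$. So for some $L'\in[L-C\ell-1,L-1]$,
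\[
Z:=\E_Q(1-|\log b-L'|)_+\gg(L\ell)^{-1/2}.
\]
Put $w(b)=(1-|\log b-L'|)_+/Z$ and $Q'(b)=w(b)Q(b)$. On the support of $Q'$ we have $b\le n$ and $(b/n)^\sigma\gg1$. Moreover
\begin{equation}\label{eq:w}
w\le L,\qquad w(b)=\int_\R\hat w(\tau)b^{\ii\tau}d\tau,\qquad|\hat w(\tau)|\ll\frac{\sqrt{L\ell}}{1+\tau^2}.
\end{equation}
For $j\in\Z$ define
\[
M_j=\Sigma^{-1/2}\,\E_{Q'}[b^{\ii j}\bc_b\bc_b^T]\,\Sigma^{-1/2},\qquad
\Theta(j)=\sum_{\be,\be'}\sqrt{\lambda_\be\lambda_{\be'}}\,|\be^TM_j\be'|^2.
\]
Cauchy--Schwarz gives $\|M_j\|\le L$. We claim that
\begin{equation}\label{eq:theta}
\sum_{|j|\le T}\Theta(j)\ll1.
\end{equation}
Expanding the square gives $\Theta(j)=\sum_{b,b'}\nu(b,b')w(b)w(b')(b/b')^{\ii j}$, where
\[
\nu(b,b')=Q(b)Q(b')\ip{\bc_b}{\Sigma^{-1/2}\bc_{b'}}^2.
\]
This is a product over the primes of probability measures $\nu_p$, each with both marginals equal to $Q_p$. For $p\in\cP$, \eqref{eq:local}, \eqref{eq:det} and \eqref{eq:eig} give $\nu_p(1,1)\sim\rho_p$. Hence $\nu_p(1,0)=\nu_p(0,1)\sim\rho_p$ and $\nu_p(0,0)\sim1$. By \eqref{eq:char},
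\[
|\E_\nu\,b^{\ii\tau}b'^{-\ii\tau'}|\le\exp\bigl(-c(\Delta(\tau)+\Delta(\tau'))/\ell\bigr),
\]
and therefore
\[
\sqrt{\Theta(j)}\le\int_\R|\hat w(\tau-j)|\,e^{-c\Delta(\tau)/\ell}\,d\tau .
\]
For $|\tau|\le1/\ell$ we have $\Delta(\tau)\gg L\ell^2\tau^2$, so this range contributes $O(1/(1+j^2))$. The range $1/\ell\le|\tau|\le LT$ contributes $O(1/T)$, by the hypothesis on $\Delta$ and since $\log T\le\sqrt L$. The range $|\tau|>LT$ contributes $O(1/T)$ by \eqref{eq:w}. This proves \eqref{eq:theta}.

Call $\be$ \emph{central} if $|\log\lambda_\be+S|\le Cs$. For a large constant $C$, Cauchy--Schwarz and Chebyshev's inequality give
\begin{equation}\label{eq:central}
\sum_{\be\text{ not central}}\E_{Q'}\ip{\bc_b}\be^2\le\Bigl(\Theta(0)\sum_{\be\text{ not central}}\lambda_\be\Bigr)^{1/2}\le\frac12 .
\end{equation}

\step{Step 3: choosing a scale.}
Let $\varepsilon>0$ be a small constant, to be fixed in Step 5. Until then, no implied constant depends on it. For $D\in\{2^j:j\in\Z\}$, let $\mathcal B_D$ be the set of pairs $(\be,k)$ with $\be$ central, $k$ an integer in $[0,T/2]$, and $\bar k\le D\lambda_\be<2\bar k$. Put
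\[
z_b=\bigl(\ip{\bc_b}\be\,b^{\ii k}/\sqrt{\bar k}\,\bigr)_{(\be,k)\in\mathcal B_D},\qquad\theta_k=\frac{\bar k}{\varepsilon D}.
\]
With $b,b'$ drawn independently from $Q'$, define
\[
m_D=\E|z_b|^2,\quad q_D=D\,\E|\ip{z_b}{z_{b'}}|^2,\quad
l_D=\frac{\#\{(\be,k):|k|<T,\ \lambda_\be>\theta_k\}}{\varepsilon D}.
\]
Each pair with $\be$ central and $0\le k\le T/2$ lies in exactly one $\mathcal B_D$, so \eqref{eq:central} gives $\sum_Dm_D\gg\Lambda$. Summing a geometric series gives $\sum_Dl_D\le\sum_\be\sum_{|k|<T}2\lambda_\be/\bar k\ll\Lambda$. Also
\[
q_D=D\,\|\E z_bz_b^*\|_F^2=\sum_{(\be,k),(\be',k')\in\mathcal B_D}\frac{D\lambda_\be\lambda_{\be'}}{\bar k\,\bar k'}\,|\be^TM_{k-k'}\be'|^2.
\]
Using $D\lambda_\be<2\bar k$, then Cauchy--Schwarz for each value of $k-k'$, and then \eqref{eq:theta}, we get
\[
\sum_Dq_D\le2\sum_{0\le k,k'\le T/2}\frac{\Theta(k-k')}{\sqrt{\bar k\,\bar k'}}\ll\Lambda.
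\]
If $\mathcal B_D\ne\emptyset$ then $D=e^{S+O(s)}$, and there are only $O(s)$ such $D$. We can therefore fix one for which
\begin{equation}\label{eq:scale}
m:=m_D\gg\Lambda/s+q_D+l_D.
\end{equation}

\step{Step 4: sampling the integers.}
We first show that $\E_{Q'}|z_b|^4\ll m^2$. From the definition,
\begin{equation}\label{eq:z}
|z_b|^2\le3\sum_{\be:\ 1\le D\lambda_\be<2T}\ip{\bc_b}\be^2\le3.
\end{equation}
Let $\cP_b=\{p\in\cP:p\mid b\}$. By the Chernoff bound and $w\le L$,
\begin{equation}\label{eq:rich}
Q'(|\cP_b|<cL/\ell)\le e^{-cL/\ell}.
\end{equation}
Fix $b$ with $|\cP_b|\ge cL/\ell$, and draw $\be$ with probability $\ip{\bc_b}\be^2$. Then $\log\lambda_\be$ is a sum of independent terms. By \eqref{eq:eig}, the term of a prime $p\in\cP_b$ takes two values, each with probability $1/2+o(1)$, at distance $d_p=\log((1-\lambda_p)/\lambda_p)$. So the characteristic function of $\log\lambda_\be$ at $\xi$ has modulus at most
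\[
\exp\Bigl(-c\sum_{p\in\cP_b}(1-\cos\xi d_p)\Bigr).
\]
By \eqref{eq:det}, $d_p=\log\ell+O(1)$, and as a function of a real variable $p\in(y/4,y/2]$ it has derivative of order $1/y$. For $|\xi|\le1/\log\ell$, the displayed bound is at most $\exp(-cs^2\xi^2)$. For $1/\log\ell\le|\xi|\le1$, only $O(y\ell^{-3}\log\ell)=o(L/\ell)$ integers $p$ have $\xi d_p$ within $\ell^{-3}$ of $2\pi\Z$, so the bound is at most $\exp(-cL\ell^{-7})$. By Esseen's inequality, $\log\lambda_\be$ lies in any unit interval with probability $O(1/s)$. Now \eqref{eq:z} gives $|z_b|^2\ll\Lambda/s\ll m$. The remaining $b$ are negligible by \eqref{eq:z} and \eqref{eq:rich}.

Let $N=\lceil mD\rceil$, and draw $b_1,\ldots,b_N$ independently from $Q'$. Let $\mathcal G$ be the real part of the Gram matrix of $z_{b_1},\ldots,z_{b_N}$. Its trace has mean $Nm$ and variance $O(Nm^2)$. By \eqref{eq:scale},
\[
\E\|\mathcal G\|_F^2\le N\E|z_b|^4+N^2q_D/D\ll Nm^2.
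\]
So with probability at least $1/2$ we have $\tr\mathcal G\ge Nm/2$ and $\|\mathcal G\|_F^2\ll Nm^2$. On this event, Cauchy--Schwarz shows that
\begin{equation}\label{eq:gram}
\mathcal G\text{ has at least }c_1N\text{ eigenvalues}\ge m/4,
\end{equation}
with an absolute $c_1>0$.

\step{Step 5: the slabs.}
Let $K$ be the set of $x\in\R^N$ such that
\[
\Bigl|\sum_{t:\,b_t\le b}x_t\ip{\br_a}{\bc_{b_t}}\Bigr|\le\frac{H(n)}{F(n)}\qquad\text{for all $a$ and all $b\le n$.}
\]
By Theorem~\ref{thm:LSV}, \eqref{eq:fact} and $1\ll(b_t/n)^\sigma\le1$, the set $K\cap[-1,1]^N$ has volume at least $c^N$. So $K$ has Gaussian measure at least $c^N$, with a smaller $c$. Put
\[
\chi(\vartheta)=1+2\sum_{1\le k<T}\Bigl(1-\frac kT\Bigr)\frac{\sin k\vartheta}k=\sum_{|k|<T}\hat\chi(k)e^{\ii k\vartheta}.
\]
Then $|\hat\chi(k)|\le1/\bar k$, and $|\hat\chi(k)|\ge1/(2\bar k)$ for $0\le k\le T/2$. Since $1+\chi'$ is the Fej\'er kernel, the supremum of $|\chi|$ and the variation of $\chi$ over a period are $O(1)$.

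Let $\Psi_k$ be the operator which multiplies $\be$ by $\min(1,\theta_k/\lambda_\be)$, and put $\beta_{a,k}(b)=\ip{\br_a}{\Psi_k\bc_b}b^{\ii k}$. As $\|\Psi_k\Sigma\Psi_k\|\le\theta_k$,
\begin{equation}\label{eq:second}
\E_{a\sim P}|\beta_{a,k}(b)|^2\le\theta_k\ \text{ for each }b,\qquad
\E_{b\sim Q'}|\beta_{a,k}(b)|^2\le L\theta_k\ \text{ for each }a.
\end{equation}
Draw $a\sim P$, and independently draw $u$ uniformly from $\{\pi j/T:0\le j<2T\}$. Define the real vector
\[
\beta_{a,u}=\Bigl(\sum_{|k|<T}\hat\chi(k)e^{-\ii ku}\beta_{a,k}(b_t)\Bigr)_{t\le N}.
\]
Let $\cV$ consist of the $x\in\R^N$ with $\sum_tx_t\ip{\bc_{b_t}}\be b_t^{\ii k}=0$ whenever $|k|<T$ and $\lambda_\be>\theta_k$. Its codimension is at most $2\varepsilon Dl_D\ll\varepsilon N$. Fix $\varepsilon$ so that the codimension is at most $c_1N/2$. For $x\in\cV$ the operators $\Psi_k$ have no effect, and
\[
\ip{\beta_{a,u}}x=\sum_tx_t\ip{\br_a}{\bc_{b_t}}\chi(\log b_t-u).
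\]
The numbers $\log b_t$ lie in an interval of length $2$, so partial summation gives
\begin{equation}\label{eq:width}
|\ip{\beta_{a,u}}x|\ll H(n)/F(n)\qquad(x\in K\cap\cV).
\end{equation}
If $T=1$ then $\chi=1$, and only the constraints with $b=n$ are needed in the definition of $K$. In that case $H(n)$ can be replaced throughout by the hereditary discrepancy of the untruncated progressions.

We will apply Lemma~\ref{lm:slabs}, with the sample held fixed, to
\[
\beta=m^{-1}\beta_{a,u}\one_{a\text{ is not heavy}}.
\]
For $x\in\cV$, orthogonality and the definition of $\mathcal B_D$ give
\[
\E_{a,u}\ip{\beta_{a,u}}x^2=\sum_{\be,k}\lambda_\be|\hat\chi(k)|^2\Bigl|\sum_tx_t\ip{\bc_{b_t}}\be b_t^{\ii k}\Bigr|^2\ge\frac{x^T\mathcal Gx}{4D}.
\]
Under \eqref{eq:gram}, this is at least $m^2|x|^2/(16N)$ on a subspace of $\cV$ of dimension at least $c_1N/2$.

It remains to discard the heavy $a$. By \eqref{eq:second}, for each $a$ the mean of $|\beta_{a,u}|^2$ over $u$ and the sample is at most $NL\sum_k\theta_k/\bar k^2\ll L^2$. By \eqref{eq:heavy}, with probability $1-o(1)$ the heavy $a$ contribute a quadratic form of trace $o(m^2)$. Such a form is at most $m^2|x|^2/(32N)$ on a subspace of codimension $o(N)$. Hence condition (i) holds, with an absolute $\eta$, with probability at least $1/2-o(1)$.

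\step{Step 6: the third moment.}
Write $X\lesssim Y$ if $X\le e^{o(J)}Y$ uniformly. Then $T,L,1/m\lesssim1$, while $N$ and every $1/\theta_k$ equal $e^{S+o(J)}$. Fix $|k|,|k'|<T$, and put $X_{aa'}(b)=\beta_{a,k}(b)\beta_{a',k'}(b)$. We will show that
\begin{equation}\label{eq:third}
\E\Bigl[\one_{a'\text{ is not heavy}}\Bigl|\sum_tX_{aa'}(b_t)\Bigr|^3\Bigr]\lesssim\frac{e^{-c_0J/4}}N,
\end{equation}
where the expectation is over independent $a,a'\sim P$ and the sample. Split the sum into its mean $Y_{aa'}=N\E_{Q'}X_{aa'}(b)$ and the fluctuation about this mean.

We start with the fluctuation. The sum $\sum_\be|\ip{\br_a}\be\ip{\bc_b}\be|$ is a product over the primes. Each factor is at most $1$, and by \eqref{eq:eig} it is $1/\sqrt2+o(1)$ for $p\in\cP_b$. Hence $|\beta_{a,k}(b)|\le0.8^{|\cP_b|}\le1$. By \eqref{eq:second}, the measure $N|\beta_{a,k}(b)|^2Q'(b)$ has total mass $\lesssim1$. Rosenthal's inequality and H\"older's inequality for this measure show that the third absolute moment of the fluctuation is
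\[
\lesssim N\,\E_{Q'}|\beta_{a,k}(b)|^2|\beta_{a',k'}(b)|^3.
\]
By \eqref{eq:second} and \eqref{eq:rich}, the average of this over $a,a'$ is at most $N\theta_k\theta_{k'}\E_{Q'}0.8^{|\cP_b|}\lesssim e^{-cL/\ell}/N$. This is acceptable, since $J=o(L/\ell)$.

The mean is $Y_{aa'}=N\,\br_a^T\Psi_k\Sigma^{1/2}M_{k+k'}\Sigma^{1/2}\Psi_{k'}\br_{a'}$. Its second moment is
\begin{equation}\label{eq:Y2}
\E|Y_{aa'}|^2=N^2\|\Sigma\Psi_kM_{k+k'}\Sigma\Psi_{k'}\|_F^2\le N^2\theta_k^2L^2\theta_{k'}\lesssim1/N.
\end{equation}
To bound it pointwise, we write each operator as an integral of tensor products. First, $\Psi_k\Sigma^{1/2}$ has eigenvalues $\sqrt{\theta_k}\exp(-\frac12|\log(\lambda_\be/\theta_k)|)$. It therefore equals $\sqrt{\theta_k}\,\E(\Sigma/\theta_k)^{\ii\xi}$, where $\xi$ is a Cauchy variable of scale $1/2$. Second, $M_j=\int\hat w(\tau-j)\bigotimes_pU_p(\tau)\,d\tau$, where
\[
U_p(\tau)=\sum_jQ_p(j)\,p^{\ii j\tau}\,\Sigma_p^{-1/2}\bc_j\bc_j^T\Sigma_p^{-1/2}
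\]
is a contraction. For medium $p$ we have $U_p(\tau)=I+(p^{\ii\tau}-1)\bv\bv^T$ with $\bv=\sqrt{Q_p(1)}\,\Sigma_p^{-1/2}\bc_1$. Here $|\bv|\le1$ and $\ip\bv{\be_+}=O(\sqrt{\rho_p})$. So the contraction $V=\Sigma_p^{\ii\xi}U_p(\tau)\Sigma_p^{\ii\xi'}$ has off-diagonal entries $O(\sqrt{\rho_p})$ in the basis $\be_\pm$. By \eqref{eq:eig}, $\br_0^TV\br_1$ and $\br_1^TV\br_0$ are $O(\sqrt{\rho_p})$ too. Since $N\sqrt{\theta_k\theta_{k'}}\int|\hat w|\lesssim1$, we obtain
\[
|Y_{aa'}|\lesssim\prod_pC\sqrt{\rho_p},
\]
where the product is over the medium primes dividing exactly one of $a,a'$. Summing over $a'$ in the support of $P$ gives
\[
\sum_{a'}|Y_{aa'}|^6\lesssim(\kappa+1)^{y^{3/4}}\prod_{p\text{ medium}}(1+C\rho_p^3)\lesssim1,
\]
because $\sum\rho_p^3\asymp L/\ell^3=o(J)$. By the definition of heavy,
\[
\E\bigl[\one_{a'\text{ is not heavy}}|Y_{aa'}|^6\bigr]\lesssim e^{-c_0J}/N.
\]
Combining this with \eqref{eq:Y2} through $\E|Y|^3\le(\E|Y|^2)^{3/4}(\E|Y|^6)^{1/4}$ proves \eqref{eq:third}.

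Finally, sum \eqref{eq:third} over the $O(T^2)$ pairs $k,k'$ and apply Markov's inequality. With probability $1-o(1)$, condition (ii) holds with $R=c_0J/5$. Some sample thus satisfies both (i) and (ii). Lemma~\ref{lm:slabs} and \eqref{eq:width} give $H(n)/(mF(n))\gg\sqrt J$, and $m\gg\Lambda/s$ by \eqref{eq:scale}.
\end{proof}

\section{Upper Bounding the Discrepancy}\label{sec:upper}

Applying Banaszczyk's theorem on signed series to \eqref{eq:fact}, in the manner of \cite{Nik}, gives $H(n)\ll F(n)\sqrt L$. To replace $L$ by $J$ we show that, after a small perturbation, the vectors $\br_a$ form a matrix of operator norm $e^{O(J)}$. The next lemma turns this into a discrepancy bound. The walk in the last paragraph of its proof is the one from \cite{AA,AT}.

\begin{lemma}\label{lm:prefix}
Let $\bu_1,\ldots,\bu_n$, $\bu'_1,\ldots,\bu'_n$ and $\bv_1,\ldots,\bv_N$, with $N\le n$, be vectors of norm at most $1$. Let $R\ge\ell$. Suppose that $\|\sum_a\bu_a\bu_a^T\|\le e^R$ and that $|\ip{\bu_a}{\bv_t}|\le e^{-2R}$ for all $a,t$. Then there are signs such that every partial sum $x=\pm\bv_1\pm\dots\pm\bv_t$ satisfies $|\ip{\bu_a}x|\ll\sqrt R$ and $|\ip{\bu'_a}x|\ll\sqrt L$ for all $a$.
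\end{lemma}

\begin{proof}
We may assume $|\bv_t|\le1/2$. Put $h=4\sqrt R$, and let $X$ have density proportional to $e^{-U}$, where
\[
U(x)=\frac{|x|^2}2+L\sum_a(|\ip{\bu_a}x|-h-2)_+^2.
\]
Let $G$ be a standard Gaussian vector. The density of $X$ with respect to $G$ is even and log-concave. Applying the Gaussian correlation inequality to its level sets, we get $\Pr(X\notin K')\le\Pr(G\notin K')$ for every closed symmetric convex $K'$. In particular $\Pr(|\ip{\bu'_a}X|>3\sqrt L)\le n^{-4}$.

If $\bu_a\ne0$, the density of $\ip{\bu_a}X$ is $\exp(-L(|z|-h-2)_+^2)$ times an even log-concave function of $z$. That function is nonincreasing in $|z|$, so $\Pr(|\ip{\bu_a}X|>h+4)\le n^{-4}$. Thus, with probability at least $1-n^{-2}$, $X$ lies in
\[
K=\{x:|\ip{\bu_a}x|\le h+4\text{ and }|\ip{\bu'_a}x|\le3\sqrt L\text{ for all }a\}.
\]

For $\bv=\bv_t$ we have
\[
U(x+\bv)+U(x-\bv)-2U(x)\le\tfrac14+2L\varphi(x)^2,
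\]
where $\varphi(x)=(\sum_a\ip{\bu_a}\bv^2(|\ip{\bu_a}x|-h)_+^2)^{1/2}$. The function $\varphi$ is even and convex. Its Lipschitz constant is at most $e^{-3R/2}\le L^{-3/2}$, and $\E\varphi(G)^2\le2e^{R-h^2/2}\le2L^{-7}$. Gaussian concentration gives $\Pr(\varphi(G)>1/(2\sqrt L))\le e^{-cL^2}\le n^{-2}$, and the same bound follows for $X$. So with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:curv}
U(X+\bv_t)+U(X-\bv_t)-2U(X)\le1.
\end{equation}

Consider the chain which at time $t$ moves from $x$ to $x\pm\bv_t$ with probabilities $\frac13\min(1,e^{U(x)-U(x\pm\bv_t)})$, and otherwise stays at $x$. By detailed balance it preserves the law of $X$. At a point satisfying \eqref{eq:curv}, the two probabilities add up to at least $1/3$, because $2e^{-1/2}>1$. Run three copies, each started from the law of $X$. Couple their steps by Theorem~\ref{thm:coupling} when all three satisfy \eqref{eq:curv}, and independently otherwise. By a union bound, with positive probability all three satisfy \eqref{eq:curv} and remain in $K$ throughout. In that case their sum moves by $\pm\bv_t$ at each step. With these signs, all partial sums lie in $6K$.
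\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:upper}]
Fix $W\subseteq\{1,\ldots,n\}$. Call $b\in W$ \emph{exceptional} if the sum of $\rho_p^2$ over its medium prime factors exceeds $C_1L/\ell^3$, where $C_1$ is a large constant. We color the exceptional elements and the others separately, listing each class in increasing order.

For the exceptional elements, repeat the construction of \eqref{eq:fact} with $x=p^{-\sigma}e^{\rho_p^2/4}$ at each medium prime. We still have $x^2\le0.61$. The parameter $\rho$ increases by at most $\rho_p^2$, so by \eqref{eq:g1} the product of the constants grows by a factor $\exp(O(\sum\rho_p^3))=\exp(O(L/\ell^3))$. On the other hand, the column of an exceptional $b$ acquires a factor of at most $\exp(-C_1L/(4\ell^3))$. For large $C_1$, the matrix $(\one_{a\mid b})$ restricted to exceptional $b$ thus has $\gamma_2$ norm at most $F(n)/L$. Lemma~\ref{lm:prefix} with all $\bu_a=0$ colors these elements with discrepancy $O(F(n))$.

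From now on $b$ is not exceptional, and $a$ ranges over the divisors of such $b$. Put $\bv_b=(b/n)^\sigma\bc_b$, so that $\one_{a\mid b}=F(n)\ip{\br_a}{\bv_b}$. Give the exponent $1$ of each medium prime the weight $\omega_p(1)=1/\ell$. In all other cases put $\omega_p(i)=1$. Let $\omega(a)$ be the product of the weights of the exponents in $a$, and let
\[
\Omega_p=\sum_i\omega_p(i)\br_i\br_i^T,\qquad\Omega=\bigotimes_p\Omega_p\succeq\sum_a\omega(a)\br_a\br_a^T.
\]
Let $\bu_a$ be the projection of $\br_a$ onto the eigenspaces of $\Omega$ with eigenvalue at most $e^{C_2J}\omega(a)$, where $C_2$ is a large constant. The sum of $\bu_a\bu_a^T$ over the $a$ with a given value of $\omega(a)$ has norm at most $e^{C_2J}$. There are at most $L$ such values, so
\begin{equation}\label{eq:op}
\Bigl\|\sum_a\bu_a\bu_a^T\Bigr\|\le Le^{C_2J}.
\end{equation}

Next we show that $\bu_a$ is close to $\br_a$. With $\delta=1/\log\ell$,
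\[
|\br_a-\bu_a|^2\le e^{-C_2L/\ell^3}\ \br_a^T(\Omega/\omega(a))^\delta\br_a .
\]
The last expression is a product of local factors $\br_i^T(\Omega_p/\omega_p(i))^\delta\br_i$. A small prime contributes at most $\kappa+1$. A large prime, or a medium prime with $i\ge2$, contributes $1$. A medium prime with $i=0$ contributes at most $1+\rho_p^2/\ell$, by Jensen's inequality.

For a medium prime with $i=1$, note that on the span of $\br_0,\br_1$ the operator $\Omega_p$ has one eigenvalue in $[1,2]$ and one which is at most $1/\ell$. Since $(\Omega_p-1/\ell)\br_1=\rho_p\br_0$, the component of $\br_1$ along the first eigenvector is at most $2\rho_p$. So the local factor is at most $1+4\rho_p^2(2\ell)^\delta=1+O(\rho_p^2)$. As $a$ divides an integer which is not exceptional, the whole product is $\exp(O(L/\ell^3))$. For large $C_2$ we conclude that
\begin{equation}\label{eq:close}
|\br_a-\bu_a|\le1/L.
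\end{equation}

It remains to bound $\ip{\bu_a}{\bv_b}$. For each $p$, choose an orthonormal eigenbasis of $\Omega_p$ which contains the vectors appended in \eqref{eq:extend}. If $i$ and $j$ are the exponents of $p$ in $a$ and $b$, then
\[
|\ip{\bu_a}{\bc_b}|\le\prod_p\sum_\be|\ip{\br_i}\be\ip{\bc_j}\be|.
\]
Each factor is at most $1$. Write $x=p^{-\sigma}$. By \eqref{eq:extend}, the factor is also at most $x^{j-\kappa}$, $x^{j-1}$ or $x^j$ according as $p$ is small, medium or large.

For a medium prime with $j=1$ we need slightly more. The factor vanishes if $i\ge2$, so let $i\le1$. In the span of $\br_0,\br_1$, the eigenbasis of $\Omega_p$ is within $o(1)$ of the orthonormal basis obtained from $\br_0,\br_1$ by Gram--Schmidt. In the latter basis $\br_0,\br_1,\bc_1$ have nonnegative coordinates. The factor is therefore at most $\sqrt{(1+\rho_p)/2}+o(1)\le0.8\le x^{1/2}$.

So the factor of every medium or large prime is at most $x^{j/2}$, and
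\[
|\ip{\bu_a}{\bv_b}|\le(b/n)^\sigma b^{-\sigma/2}\prod_{p\text{ small}}p^{\sigma\kappa}\le n^{-\sigma/2}\,2^{\kappa y^{3/4}}\le e^{-cL/\ell}.
\]
Together with \eqref{eq:op} and \eqref{eq:close}, this shows that Lemma~\ref{lm:prefix} applies with $R=2C_2J$ and $\bu'_a=L(\br_a-\bu_a)$. Since $\br_a=\bu_a+\bu'_a/L$, the resulting coloring has discrepancy $O(F(n)\sqrt J)$ on every homogeneous progression.
\end{proof}

\section{Conclusion}

We have shown that $H(n)\ll F(n)\sqrt J$, and that this is the true order of growth if the Riemann Hypothesis holds. We were not able to remove that hypothesis. It is used only to show that $\Delta(\tau)\ge L^{3/4}$ for $\exp(\ell^{4/3})\le|\tau|\le Le^s$, that is, that the numbers $p^{\ii\tau}$ with $p\in\cP$ are not nearly all close to $1$. By Lemma~\ref{lm:lower}, any extension of the unconditional range for $\log|\tau|$ improves the lower bound in proportion. For untruncated progressions a gap of order $s=o(\sqrt{\log n})$ remains, even under the Riemann Hypothesis.

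Nikolov and Talwar pointed to square-free integers with many prime factors as a main source of discrepancy. Corollary~\ref{cor:asymp} supports this, since such integers account for the first three terms in the expansion of $\log H(n)$. They are nevertheless not extremal. The $\gamma_2$ norm of the triangular all-ones matrix is unbounded \cite{MNT}, so $g(x)\ge2g_1(x)$ for $x$ close to $1$. This applies to $x=p^{-\sigma}$ for all $p\le y^c$, and hence $F(n)\ge2^{\pi(y^c)}F_1(n)$. By Theorem~\ref{thm:main}, allowing repeated prime factors multiplies the hereditary discrepancy by at least $\exp((\log n)^c)$ for some $c>0$.

\begin{thebibliography}{99}

\bibitem{AA} I. Aden-Ali, \emph{Optimal online discrepancy minimization in linear time}, arXiv:2607.04388 (2026).

\bibitem{AT} D. J. Altschuler and K. Tikhomirov, \emph{Online Beck--Fiala down to logarithmic sparsity}, arXiv:2607.14238 (2026).

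\bibitem{Ban} W. Banaszczyk, \emph{On series of signed vectors and their rearrangements}, Random Structures Algorithms \textbf{40} (2012), 301--316.

\bibitem{BNU} D. Bilyk, S. Neumayer, and T. Ullrich, \emph{The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$}, arXiv:2611.09495 (2026).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{EM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, arXiv:2109.00709 (2021).

\bibitem{Eldan} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

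\bibitem{Erdos} P. Erd\H{o}s, \emph{Some unsolved problems}, Michigan Math. J. \textbf{4} (1957), 291--300.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{LSS} T. Lee, A. Shraibman, and R. \v{S}palek, \emph{A direct product theorem for discrepancy}, Proc. 23rd IEEE Conference on Computational Complexity, 2008, 71--80.

\bibitem{LSV} L. Lov\'asz, J. Spencer, and K. Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. \textbf{7} (1986), 151--160.

\bibitem{MNT} J. Matou\v{s}ek, A. Nikolov, and K. Talwar, \emph{Factorization norms and hereditary discrepancy}, Int. Math. Res. Not. IMRN (2020), 751--780.

\bibitem{Nik} A. Nikolov, \emph{Tighter bounds for the discrepancy of boxes and polytopes}, Mathematika \textbf{63} (2017), 1091--1113.

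\bibitem{NT} A. Nikolov and K. Talwar, \emph{On the hereditary discrepancy of homogeneous arithmetic progressions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2857--2863.

\bibitem{Petrov} V. V. Petrov, \emph{Limit theorems of probability theory}, Oxford University Press, 1995.

\bibitem{Ram} S. Ramanujan, \emph{Highly composite numbers}, Proc. London Math. Soc. (2) \textbf{14} (1915), 347--409.

\bibitem{Royen} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014), 139--145.

\bibitem{Tao} T. Tao, \emph{The Erd\H{o}s discrepancy problem}, Discrete Analysis 2016:1.

\bibitem{Wen} N. Wengiel, \emph{Resolving Tusn\'ady's problem}, arXiv:2611.06998 (2026).

\end{thebibliography}
\end{document}
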